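\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rM}{\mathrm{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Parabolic bifurcation loci via Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37P45; Secondary 37P05, 37F46}
\keywords{parabolic bifurcation locus, dynatomic polynomial,
multiplier polynomial, cyclotomic polynomial, good reduction}

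\begin{abstract}
We give a short algebraic proof of Okuyama's factorization of the
discriminants and resultants of dynatomic polynomials over the space
$\Rat_d$ of rational functions of degree $d>1$, including the
integrality of the factors over $\bZ$. In place of potential theory, the
proof uses Gauss's lemma and the fact that chordal distances are at
most $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a dynamical system varies in a family, its periodic points can run
into each other. For rational functions on $\bP^1$, such a parabolic
bifurcation occurs when two cycles of the same period merge, or when a
cycle collapses onto a shorter one whose multiplier is a root of unity.
Both events are detected by a discriminant. In the quadratic family
$z^2+t$, for instance, the polynomial whose roots are the six points of
period $3$ has discriminant
\begin{gather*}
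 \pm(4t+7)^3(16t^2+4t+7)^2.
\end{gather*}
The first factor vanishes where the two $3$-cycles merge, and the second
where one of them collapses onto a fixed point.

Morton and Vivaldi \cite{MV95} proved a factorization of this kind for
all periods and all monic polynomials, with factors defined by
multipliers. Okuyama \cite{Okuyama22} extended it to the space $\Rat_d$
of rational functions of degree $d>1$. His proof, the only earlier one
that we know of in this generality, takes place over the complex numbers.
It uses the dynamical Green function and the equilibrium measure,
DeMarco's capacity formula \cite{DeMarco03}, a Riesz-type decomposition
whose harmonic part has to be shown to vanish, and a branched analytic
covering of the parameter space.

Our aim is to prove the same theorem without these tools. The only units
on $\Rat_d$ are $\pm1$, so it is enough to compare the two sides of each
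formula at one prime divisor of $\Rat_d$ at a time. There the universal
rational function $f$ has good reduction, and Gauss's lemma gives
\begin{gather*}
 [f^n(x),x]=\prod_{w\in\Fix(f^n)}[x,w]
\end{gather*}
for the non-archimedean chordal metric $[\cdot,\cdot]$. The whole
theorem, integrality included, follows from this identity and the bound
$[x,w]\le1$. We do not need to know how periodic points degenerate under
specialization, in any characteristic.

Several ingredients have precedents. The identity above and its limiting
form \eqref{eq:fixed} are the good reduction counterparts of the
potential theoretic formulas in \cite[\S3.1]{Okuyama22}, and Okuyama
notes that those formulas persist over non-archimedean fields
\cite[Remark 4.2]{Okuyama22}. Inverting over the divisors of the period,
and separating the pairs of points that lie in a common cycle, are ideas
from \cite{MV95,Okuyama22}. Lemma \ref{th:local}(i) is a case of a theorem
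of Morton and Silverman on dynamical units (\cite{MS95}, see also
\cite[\S2.7]{Silverman07}), which we reprove in a few lines. For the
single map $z^d$, Kao \cite{Kao26} recently computed the resultants prime
by prime from those of cyclotomic polynomials.

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the definitions and the statements.
Section \ref{sec:background} collects the standard algebra that we use,
and Section \ref{sec:proof} is the proof. Section \ref{sec:example}
checks the formulas on an example.

\section{Main results}\label{sec:main}

We largely keep the notation of \cite{Okuyama22}. Fix an integer $d>1$,
let $\bN=\{1,2,\ldots\}$, and set $(X,Y)\wedge(X',Y'):=XY'-YX'$.

\subsection{The space $\Rat_d$}
Let $A:=\bZ[a_0,\ldots,a_d,b_0,\ldots,b_d]$ be the polynomial ring, let
$K$ be its field of fractions, and set
\begin{gather*}
 F=(F_0,F_1):=\Bigl(\sum_{i=0}^da_iX^{d-i}Y^i,\
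 \sum_{i=0}^db_iX^{d-i}Y^i\Bigr).
\end{gather*}
The resultant $\rho:=\Res(F_0,F_1)$ is homogeneous of degree $2d$ and is
irreducible in $A$ \cite[Chapters 12 and 13]{GKZ94}. The scheme
$\Rat_d:=\bP^{2d+1}_{\bZ}\setminus V(\rho)$ parametrizes the maps
$F_1/F_0$ of degree $d$ in the coordinate $Y/X$. The rational functions on
$\Rat_d$ are the elements of $K$ that are homogeneous of degree $0$.
Those lying in $A[1/\rho]$ form the ring $\bZ[\Rat_d]$ of regular
functions.

\subsection{Periodic points and their multipliers}
Let $F^n$ be the $n$-th iterate of $F$, and let $\mu$ be the M\"obius
function. With $Z=(X,Y)$, set
\begin{gather*}
 \Phi_n(Z):=F^n(Z)\wedge Z\quad\text{and}\quad
 \Phi_n^{**}:=\prod_{m\mid n}\Phi_m^{\,\mu(n/m)}.
\end{gather*}
The following two facts, due to Silverman
(\cite[Theorems 4.4 and 4.5]{Silverman98}, see also
\cite[\S4.1 and \S4.5]{Silverman07}), are needed to state the theorem.
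First, the dynatomic polynomial $\Phi_n^{**}$ is a form in $A[X,Y]$, of
degree $d_n:=\sum_{m\mid n}\mu(n/m)(d^m+1)$. Second, there is a
conjugation invariant multiplier polynomial
$p_n^{**}(T)\in(\bZ[\Rat_d])[T]$ such that, for every map $f$ of degree
$d$ over an algebraically closed field of characteristic $0$,
\begin{gather}
 p_n^{**}(T;f)^n=\prod_{z}\bigl((f^n)'(z)-T\bigr).\label{eq:multpoly}
\end{gather}
Here $z$ runs over the zeros in $\bP^1$ of the specialization of
$\Phi_n^{**}$ at $f$, with multiplicity, and $(f^n)'(z)$ is the multiplier
of $z$ as a fixed point of $f^n$.

\subsection{The parabolic bifurcation hypersurfaces}
The coefficients of $\Phi_n^{**}$ are homogeneous of degree $e_n$, where
$e_1=1$ and, for $n>1$, $e_n=d_n/(d-1)$ is a multiple of $d$. For
$\ell<n$, the elements $\Disc(\Phi_n^{**})$ and
$\Res(\Phi_n^{**},\Phi_\ell^{**})$ of $A$ have the degrees $2(d_n-1)e_n$
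and $d_ne_\ell+d_\ell e_n$. These are multiples of $2d$, say $2dN_d(n)$
and $2dN_d(n,\ell)$, so that
\begin{gather*}
 D_n^{**}:=\rho^{-N_d(n)}\Disc(\Phi_n^{**})\quad\text{and}\quad
 R_{n,\ell}^{**}:=\rho^{-N_d(n,\ell)}\Res(\Phi_n^{**},\Phi_\ell^{**})
\end{gather*}
belong to $\bZ[\Rat_d]$. The union of the hypersurfaces $V(D_n^{**})$,
$n\in\bN$, is the parabolic bifurcation locus.

Let $C_k$ be the $k$-th cyclotomic polynomial. For each proper divisor
$\ell$ of $n$, set
\begin{gather*}
 \Delta_{n,\ell}:=\Res\bigl(C_{n/\ell}(T),p_\ell^{**}(T)\bigr)
 \in\bZ[\Rat_d].
\end{gather*}
These functions are non-zero (see \eqref{eq:res} below), so a rational
function $\Delta_{n,n}$ on $\Rat_d$ is defined by
\begin{gather}
 p_n^{**}(1)=\Delta_{n,n}\prod_{\ell\mid n,\ \ell<n}\Delta_{n,\ell}.
 \label{eq:deltann}
\end{gather}

\subsection{Statement of the results}

\begin{mainth}[{Okuyama \cite[Theorem 1]{Okuyama22}}]\label{th:main}
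Let $d>1$ and $n\in\bN$. Then $\Delta_{n,n}\in\bZ[\Rat_d]$, and on
$\Rat_d$,
\begin{gather*}
 D_n^{**}=\pm(\Delta_{n,n})^n\prod_{\ell\mid n,\ \ell<n}
 (\Delta_{n,\ell})^{n-\ell}.
\end{gather*}
Moreover, $R_{n,\ell}^{**}=\pm(\Delta_{n,\ell})^\ell$ for each proper
divisor $\ell$ of $n$.
\end{mainth}

Taking divisors in Theorem \ref{th:main} and in \eqref{eq:deltann} gives
the geometric form of the result.

\begin{maincoro}[{\cite[Corollary 1]{Okuyama22}}]
As effective divisors on $\Rat_d$,
\begin{gather*}
 [D_n^{**}=0]=n[\Delta_{n,n}=0]
 +\sum_{\ell\mid n,\ \ell<n}(n-\ell)[\Delta_{n,\ell}=0],\qquad
 [p_n^{**}(1)=0]=\sum_{\ell\mid n}[\Delta_{n,\ell}=0],
\end{gather*}
and $[R_{n,\ell}^{**}=0]=\ell[\Delta_{n,\ell}=0]$ for each proper divisor
$\ell$ of $n$.
\end{maincoro}

The theorem expresses all of these functions through multiplier
polynomials. They are therefore invariant under conjugation, and both
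statements descend to the moduli space $\rM_d=\Rat_d/\!/\SL_2$.

\section{Background}\label{sec:background}

\subsection{Resultants and discriminants}
Suppose that two binary forms factor as $G=\prod_i(Z\wedge V_i)$ and
$H=\prod_j(Z\wedge W_j)$ over an algebraically closed field. Then
\begin{gather}
 \Res(G,H)=\pm\prod_{i,j}(V_i\wedge W_j)\quad\text{and}\quad
 \Disc(G)=\prod_{i\ne j}(V_i\wedge V_j),\label{eq:resdisc}
\end{gather}
and both are universal polynomials over $\bZ$ in the coefficients of the
forms \cite[Chapter 12]{GKZ94}.

\subsection{The universal rational function}\label{sec:universal}
From now on, $\Omega$ is an algebraic closure of $K$, and $f$ is the map
of $\bP^1(\Omega)$ defined by $F$ itself. A rational function on $\Rat_d$,
regarded as an element of $K$, is its own value at $f$. Let $P_n$ be the
set of points of exact period $n$, and write $\lambda_z:=(f^n)'(z)$ for
$z\in P_n$.

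The zeros of $\Phi_n$ form the set
$\Fix(f^n)=\bigsqcup_{m\mid n}P_m$. They are simple, because
$\Disc(\Phi_n)$ specializes at $(X^d,Y^d)$ to the non-zero discriminant of
$XY(X^{d^n-1}-Y^{d^n-1})$. By M\"obius inversion, $\Phi_n^{**}$ has simple
zeros, and they form the set $P_n$. Hence \eqref{eq:multpoly} gives
\begin{gather}
 p_n^{**}(1)^n=\prod_{z\in P_n}(\lambda_z-1)\quad\text{and}\quad
 (\Delta_{n,\ell})^\ell=\pm\prod_{z\in P_\ell}C_{n/\ell}(\lambda_z)
 \quad(\ell\mid n,\ \ell<n).\label{eq:mult}
\end{gather}

\subsection{Good absolute values}
Each irreducible element $q\ne\pm\rho$ of $A$ (the prime numbers are
among them) defines a $q$-adic absolute value on $K$. Extend it to
$\Omega$ \cite[Chapter XII]{Lang02}, and call the result a \emph{good}
absolute value. It is non-trivial and non-archimedean, and it satisfies
$|a_i|\le1$, $|b_i|\le1$ and $|\rho|=1$.

\begin{lemma}\label{th:test}
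Let $h$ be a rational function on $\Rat_d$. If $|h|\le1$ for all good
absolute values, then $h\in\bZ[\Rat_d]$. If $|h|=1$ for all of them, then
$h=\pm1$.
\end{lemma}

\begin{proof}
By unique factorization in $A$, we have $h\in A[1/\rho]$ in the first case
and $h=\pm\rho^k$ with $k\in\bZ$ in the second. Since $h$ has degree $0$,
$k=0$.
\end{proof}

\subsection{Gauss's lemma and the chordal metric}
Fix a good absolute value. For a vector or a form over $\Omega$, let
$\|\cdot\|$ be the largest absolute value of its coefficients. If
$x,w\in\bP^1(\Omega)$ are represented by vectors $V,W$ of norm $1$, their
chordal distance is
\begin{gather*}
 [x,w]:=|V\wedge W|\le1.
\end{gather*}
Gauss's lemma states that $\|GH\|=\|G\|\,\|H\|$
\cite[Lemma 1.6.3]{BG06}. So a form of norm $1$ and positive degree is a
product of linear forms $Z\wedge W$ with $\|W\|=1$. Consequently, if $G$
and $H$ are such forms, with simple zeros forming the sets $S$ and $S'$,
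then for $x$ and $V$ as above, also using \eqref{eq:resdisc},
\begin{gather}
 |G(V)|=\prod_{w\in S}[x,w],\qquad
 |\Res(G,H)|=\prod_{z\in S,\ w\in S'}[z,w],\qquad
 |\Disc(G)|=\prod_{\substack{z,w\in S\\ z\ne w}}[z,w].\label{eq:gauss}
\end{gather}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix a good absolute value. For $z\in\bP^1(\Omega)$ and $m\in\bN$, set
\begin{gather*}
 u_m(z):=\prod_{w\in P_m\setminus\{z\}}[z,w],\qquad\text{so that}\quad
 0<u_m(z)\le1.
\end{gather*}

\subsection{The product formula}
Since $|\rho|=1$, the reduction of $F$ to the residue field has non-zero
resultant. It therefore sends non-zero vectors to non-zero vectors, so
$\|F^n(V)\|=1$ whenever $\|V\|=1$. It also defines a map of degree $d>1$,
no iterate of which is the identity, so $\|\Phi_n\|=1$. Applying
\eqref{eq:gauss} to $\Phi_n(V)=F^n(V)\wedge V$, we obtain
\begin{gather}
 [f^n(x),x]=\prod_{w\in\Fix(f^n)}[x,w]=\prod_{m\mid n}u_m(x)
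 \qquad\text{if }f^n(x)\ne x.\label{eq:moving}
\end{gather}
Now let $f^n(z)=z$. Use whichever of the coordinates $Y/X$ and $X/Y$ gives
$|z|\le1$, so that $[x,y]=|x-y|$ for $x,y$ near $z$. Dividing the first
equality in \eqref{eq:moving} by $[x,z]$ and letting $x\to z$, we obtain
\begin{gather}
 |(f^n)'(z)-1|=\prod_{m\mid n}u_m(z)\qquad\text{if }f^n(z)=z.
 \label{eq:fixed}
\end{gather}
Gauss's lemma also gives $\|\Phi_n^{**}\|=1$. So by \eqref{eq:gauss} and
$|\rho|=1$, for $\ell<n$,
\begin{gather}
 |D_n^{**}|=\prod_{z\in P_n}u_n(z)\quad\text{and}\quad
 |R_{n,\ell}^{**}|=\prod_{z\in P_n}u_\ell(z)=\prod_{z\in P_\ell}u_n(z).
 \label{eq:DR}
\end{gather}

\subsection{Distances from one periodic point}

\begin{lemma}\label{th:local}
Let $z\in P_\ell$, and write $u_m=u_m(z)$ and $\lambda=\lambda_z$.
\begin{enumerate}
\item[(i)] If neither of $m$ and $\ell$ divides the other, then $u_m=1$.
\item[(ii)] If $k>1$, then $u_{k\ell}=|C_k(\lambda)|$.
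\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g=\gcd(m,\ell)$, so that $g<m$ and $g<\ell$. Choose a positive
multiple $n$ of $m$ with $n\equiv g\pmod\ell$. Then $f^n(z)=f^g(z)\ne z$.
The divisors of $n$ include those of $g$ and, in addition, $m$. So by
\eqref{eq:moving},
\begin{gather*}
 \prod_{j\mid g}u_j=[f^g(z),z]=[f^n(z),z]=\prod_{j\mid n}u_j
 \le u_m\prod_{j\mid g}u_j,
\end{gather*}
which forces $u_m=1$.

(ii) By (i), a divisor $m$ of $k\ell$ with $u_m\ne1$ either divides $\ell$
or equals $j\ell$ with $j\mid k$ and $j>1$. Thus \eqref{eq:fixed}, for
$n=k\ell$ and for $n=\ell$, gives
\begin{gather*}
 0<|\lambda^k-1|=|\lambda-1|\prod_{j\mid k,\ j>1}u_{j\ell}.
\end{gather*}
Compare this with
$\lambda^k-1=(\lambda-1)\prod_{j\mid k,\ j>1}C_j(\lambda)$, and use
induction on $k$.
\end{proof}

\subsection{Conclusion}
\emph{The resultant.} Let $\ell$ be a proper divisor of $n$. By
\eqref{eq:DR}, Lemma \ref{th:local}(ii) and \eqref{eq:mult},
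\begin{gather}
 |\Delta_{n,\ell}|^\ell=\prod_{z\in P_\ell}|C_{n/\ell}(\lambda_z)|
 =\prod_{z\in P_\ell}u_n(z)=|R_{n,\ell}^{**}|>0.\label{eq:res}
\end{gather}

\emph{The discriminant.} Multiply \eqref{eq:fixed} over $z\in P_n$. By
\eqref{eq:mult}, \eqref{eq:DR} and \eqref{eq:res}, this gives
$|p_n^{**}(1)|^n=|D_n^{**}|\prod_{\ell\mid n,\ \ell<n}
|\Delta_{n,\ell}|^\ell$. By \eqref{eq:deltann}, that is,
\begin{gather}
 |D_n^{**}|=|\Delta_{n,n}|^n\prod_{\ell\mid n,\ \ell<n}
 |\Delta_{n,\ell}|^{n-\ell}.\label{eq:disc}
\end{gather}

\emph{Integrality.} For $z\in P_n$, the points $f(z),\ldots,f^{n-1}(z)$
are distinct elements of $P_n\setminus\{z\}$. Discarding factors that are
at most $1$, and using \eqref{eq:moving}, we have
\begin{gather}
 u_n(z)\le\prod_{j=1}^{n-1}[f^j(z),z]
 =\prod_{j=1}^{n-1}\prod_{\ell\mid j}u_\ell(z)
 \le\prod_{\ell\mid n,\ \ell<n}u_\ell(z)^{n/\ell-1},\label{eq:cycle}
\end{gather}
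since a proper divisor $\ell$ of $n$ divides exactly $n/\ell-1$ of the
indices $j$. Multiply over $z\in P_n$. By \eqref{eq:DR} and
\eqref{eq:res}, this gives
$|D_n^{**}|\le\prod_{\ell\mid n,\ \ell<n}|\Delta_{n,\ell}|^{n-\ell}$, and
then \eqref{eq:disc} gives $|\Delta_{n,n}|\le1$.

The good absolute value was arbitrary. By Lemma \ref{th:test}, the last
inequality shows that $\Delta_{n,n}\in\bZ[\Rat_d]$. By \eqref{eq:res},
\eqref{eq:disc} and the same lemma, the rational functions
\begin{gather*}
 \frac{R_{n,\ell}^{**}}{(\Delta_{n,\ell})^\ell}\quad\text{and}\quad
 \frac{D_n^{**}}{(\Delta_{n,n})^n\prod_{\ell\mid n,\ \ell<n}
 (\Delta_{n,\ell})^{n-\ell}}
\end{gather*}
are equal to $\pm1$. This proves Theorem \ref{th:main}. \qed

\begin{remark}
If $\ell<n$ and $\ell\nmid n$, then \eqref{eq:DR} and Lemmas
\ref{th:local}(i) and \ref{th:test} give $R_{n,\ell}^{**}=\pm1$. This fact
is an input to the proof in \cite{Okuyama22}, and here it is a by-product.
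\end{remark}

\begin{remark}
By Lemma \ref{th:local}(i), the second inequality in \eqref{eq:cycle} is
an equality. Hence $|\Delta_{n,n}|^n$ is the product of the distances
$[z,w]$ over all ordered pairs of points of $P_n$ lying in different
cycles. So $\Delta_{n,n}$ measures the collisions between distinct
$n$-cycles, as in \cite[\S4.2]{Okuyama22}.
\end{remark}

\section{A computation in $\Rat_2$}\label{sec:example}

We check the exponents for $n=4$ at the map $z\mapsto z^2$, with the lift
$(X^2,Y^2)$, where $\rho=1$. The fixed points have multipliers $0,0,2$.
There is one $2$-cycle, of multiplier $4$, and there are three $4$-cycles,
of multiplier $16$. Thus, up to sign,
\begin{gather*}
 \Delta_{4,1}=C_4(0)^2C_4(2)=5,\qquad \Delta_{4,2}=C_2(4)=5,\qquad
 \Delta_{4,4}=15^3/5^2=3^3\cdot5.
\end{gather*}
Theorem \ref{th:main} then gives $R_{4,1}^{**}=\pm5$,
$R_{4,2}^{**}=\pm5^2$ and
$D_4^{**}=\pm(3^3\cdot5)^4\cdot5^3\cdot5^2=\pm3^{12}5^9$.

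On the other hand, $\Phi_1^{**}=XY(X-Y)$, while $\Phi_2^{**}$ and
$\Phi_4^{**}$ are the homogenizations of $C_3$ and $C_5C_{15}$. The
classical values for cyclotomic polynomials are
$C_5(1)C_{15}(1)=5$, $\Res(C_5C_{15},C_3)=5^2$ and
\begin{gather*}
 \Disc(C_5)\Disc(C_{15})\Res(C_5,C_{15})^2
 =5^3\cdot(3^45^6)\cdot3^8=3^{12}5^9,
\end{gather*}
in agreement with the theorem.

\begin{thebibliography}{10}

\bibitem{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
New Mathematical Monographs 4, Cambridge University Press, 2006.

\bibitem{DeMarco03}
L.~DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents,
bifurcations, and capacity}, Math. Ann. \textbf{326} (2003), 43--73.

\bibitem{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{Kao26}
C.-C. Kao, \emph{Resultants of dynatomic polynomials of $x^d$},
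preprint (2026), arXiv:2608.27016.

\bibitem{Lang02}
S.~Lang, \emph{Algebra}, revised third edition, Graduate Texts in
Mathematics 211, Springer, 2002.

\bibitem{MS95}
P.~Morton and J.~H. Silverman, \emph{Periodic points, multiplicities, and
dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem{MV95}
P.~Morton and F.~Vivaldi, \emph{Bifurcations and discriminants for
polynomial maps}, Nonlinearity \textbf{8} (1995), 571--584.

\bibitem{Okuyama22}
Y.~Okuyama, \emph{Parabolic bifurcation loci in the spaces of rational
functions}, Nonlinearity \textbf{35} (2022),
doi:10.1088/1361-6544/ac8041; arXiv:2401.02005.

\bibitem{Silverman98}
J.~H. Silverman, \emph{The space of rational maps on $\bP^1$},
Duke Math. J. \textbf{94} (1998), 41--77.

\bibitem{Silverman07}
J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate
Texts in Mathematics 241, Springer, 2007.

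\end{thebibliography}

\end{document}
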